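\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{The exact Schwartz--Zippel lemma on a Hamming sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest support of a non-zero polynomial of degree $d$ on a Hamming sphere (a slice of the Boolean cube), for every dimension $n$, radius $k$ and degree $d$, and with coefficients in any abelian group. For $d<k<n/2$ it is $\binom{n-d}{k-d}$, and for $d<k=n/2$ it is $2\binom{n-d-1}{k-d-1}$. This makes exact an asymptotic theorem of Amireddy, Behera, Srinivasan and Sudan.

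It follows that we know, for every $n$, how many columns must be deleted from a higher inclusion matrix to lower its rational rank. We also prove sharp bounds of the same kind for the symmetric group and for Grassmannians.
\end{abstract}

\section{Introduction}

A non-zero multilinear polynomial of degree $d$ is non-zero on at least $2^{n-d}$ points of the cube $\{0,1\}^n$, with equality for a monomial. This is the Boolean case of the Ore--DeMillo--Lipton--Schwartz--Zippel lemma. This paper is concerned with the same question on the Hamming sphere $S(n,k)$, the set of points of the cube with exactly $k$ ones. By symmetry one may take $k\le n/2$. A monomial of degree $d$ is then non-zero on $\binom{n-d}{k-d}$ points.

The question has come up in two lines of work. In the study of local correction, Amireddy, Behera, Paraashar, Srinivasan and Sudan \cite{ABPSS} proved the lower bound $\binom{n-2d}{k-d}$. Amireddy, Behera, Srinivasan and Sudan \cite{ABSS} then took up the problem of finding a tight bound. By a spectral argument they showed that, for fixed $d$ and $k\to\infty$, the support has density at least $(1-o(1))(k/n)^d$. So monomials are optimal up to lower order terms. They are not always exactly optimal, as $x_1+x_2-1$ on the middle sphere shows.

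In extremal set theory, Keevash \cite{Keevash} asked how many $k$-sets have to be removed in order to lower, by a prescribed amount, the rank of the inclusion matrix of $d$-sets against $k$-sets. Lowering the rank by one is our question over $\mathbb Q$. Grosu, Person and Szab\'o \cite{GPS} answered it when $n$ is sufficiently large in terms of $k$, and Plaza and Xiang \cite{PX} gave a bound over arbitrary fields. For $d=1$ over the reals, the answer for all $n$ is contained in a theorem of Ahlswede, Aydinian and Khachatrian \cite{AAK}.

We find the exact minimum for all $n$, $k$ and $d$, and for all coefficient groups. The difficulty is near the middle of the cube. Induction on one coordinate at a time eventually reaches the middle sphere, where the monomial bound is false, and it loses something every time it does. We avoid this by an argument on the spheres $S(2k+1,k)$ that removes two coordinates at a time and is guided by the symmetries of the function.

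We first fix the terminology.

\subsubsection*{Polynomials on a sphere}

We identify $S(n,k)$ with the family of $k$-subsets of $[n]$, and write $A+a$ for $A\cup\{a\}$. Throughout, $G$ is a non-trivial abelian group.

\begin{definition}
A function $f:S(n,k)\to G$ has \emph{degree at most $d$} if there are $c_T\in G$ such that
\[
f(A)=\sum_{T\subseteq A,\ |T|\le d}c_T\qquad\text{for all }A\in S(n,k).
\]
Its \emph{support} is $\supp f=\{A: f(A)\ne0\}$. We call $f$ \emph{non-zero} if its support is non-empty.
\end{definition}

In particular, only the zero function has degree at most $-1$. For $G=\mathbb R$ and $d\le k\le n/2$, the functions of degree at most $d$ form the sum of the first $d+1$ eigenspaces of the Johnson scheme.

The substitution $x_i\mapsto 1-x_i$ shows that passing to complements, from $S(n,k)$ to $S(n,n-k)$, preserves degree. If $d\ge\min\{k,n-k\}$ then every function has degree at most $d$, and the smallest support has size $1$.

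\subsection{Our results}

\noindent{\bf Notation.} Let $t=\min\{k,n-k\}$. For $0\le d<t$, put
\[
\delta(n,k,d)=
\begin{cases}
\dbinom{n-d}{t-d} & \text{if } n\ne 2k,\\[3mm]
2\dbinom{n-d-1}{k-d-1} & \text{if } n=2k.
\end{cases}
\]

The main result is the following.

\begin{theorem}\label{thm:main}
Let $0\le d<\min\{k,n-k\}$.
\begin{enumerate}
\item Every non-zero function $f:S(n,k)\to G$ of degree at most $d$ satisfies
\[
|\supp f|\ \ge\ \delta(n,k,d).
\]
\item For every $G$, some such function attains this bound.
\item If $n\ge 2k+2$, the functions attaining it are exactly the monomials $c\prod_{i\in T}x_i$ with $|T|=d$ and $c\ne0$.
\end{enumerate}
\end{theorem}

We make a few remarks.

\smallskip
\noindent-- On the middle sphere the bound is attained by
\begin{equation}\label{eq:two-sided}
c\,\Big(\prod_{i=1}^{d+1}x_i-\prod_{i=1}^{d+1}(x_i-1)\Big),\qquad c\neq 0.
\end{equation}
The terms of degree $d+1$ cancel. The support consists of the sets that contain $[d+1]$ or avoid it, so it has size $\binom{n-d-1}{k-d-1}+\binom{n-d-1}{k}$.

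\smallskip
\noindent-- For $n=2k+1$ this last sum equals $\binom{n-d}{k-d}$. So \eqref{eq:two-sided} ties with the monomials there, and for $d\ge1$ the hypothesis of the third claim cannot be weakened.

\smallskip
\noindent-- The degree need not be small compared with $k$, and the answer does not depend on $G$.

\subsubsection{Two other symmetric spaces}

We also consider the same question for permutations and for subspaces. A \emph{$d$-coset} in the symmetric group $S_n$ is a non-empty set of the form $\{\sigma:\sigma(i_1)=j_1,\dots,\sigma(i_d)=j_d\}$, with $i_1,\dots,i_d$ distinct. A function from $S_n$ to a field has degree at most $d$ if it is a linear combination of indicators of $d$-cosets.

\begin{theorem}\label{thm:perm}
Let $0\le d<n$. Over any field, a non-zero function of degree at most $d$ on $S_n$ has support of size at least $(n-d)!$.
\end{theorem}

A real function on the $k$-dimensional subspaces $X$ of $\F_q^n$ has degree at most $d$ if it is a linear combination of the indicators of the events $S\subseteq X$, where $\dim S=d$. We write $\gb{n}{k}$ for the number of $k$-dimensional subspaces of $\F_q^n$.

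\begin{theorem}\label{thm:grass}
Let $0\le d\le k$. Suppose that $n\ge 2k+1$, or that $n=2k$ and $q\ge3$. Then every real function $f$ of degree at most $d$ on the $k$-dimensional subspaces of $\F_q^n$ satisfies
\[
\sum_X|f(X)|\ \ge\ \gb{n-d}{k-d}\cdot\max_X|f(X)|.
\]
In particular, if $f$ is non-zero then its support has size at least $\gb{n-d}{k-d}$.
\end{theorem}

Both theorems are sharp, as a single indicator shows. The second does not cover the case $q=2$, $n=2k$.

\subsection{Applications}

\subsubsection{The probability of being non-zero}

In terms of densities, Theorem~\ref{thm:main} gives the bound of \cite{ABSS} with an explicit error term.

\begin{corollary}\label{cor:prob}
Let $0\le d<k\le n/2$, and let $f:S(n,k)\to G$ be non-zero and of degree at most $d$. If $A$ is uniform in $S(n,k)$, then
\[
\Pr[f(A)\ne0]\ \ge\ \Big(\frac kn\Big)^d\Big(1-\frac{d(d+1)}{2k}\Big).
\]
\end{corollary}

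Thus the estimate $(1-o(1))(k/n)^d$ holds whenever $d=o(\sqrt k)$.

\subsubsection{Ranks of inclusion matrices}

Let $W_{d,k}$ be the matrix with rows indexed by $T\in S(n,d)$ and columns indexed by $A\in S(n,k)$, whose entry is $1$ if $T\subseteq A$ and $0$ otherwise. The next statement answers Keevash's question for a drop of one in the rank, with no largeness assumption on $n$. We do not treat larger drops.

\begin{corollary}\label{cor:rank}
Let $0\le d<\min\{k,n-k\}$. Over any field, deleting fewer than $\delta(n,k,d)$ columns from $W_{d,k}$ does not change its rank. If $k<n/2$, or if the field has characteristic zero, then deleting a suitable set of $\delta(n,k,d)$ columns lowers the rank.
\end{corollary}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We use two operations on a function $f:S(n,k)\to G$ of degree at most $d$.

The first is restriction. Fixing $x_a=1$ gives a function on $S(n-1,k-1)$, and fixing $x_a=0$ gives a function on $S(n-1,k)$. Both have degree at most $d$.

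The second is the \emph{difference} in two coordinates $a\ne b$. For a $(k-1)$-subset $B$ of $[n]\setminus\{a,b\}$, let
\[
f_{ab}(B)=f(B+a)-f(B+b)=\sum_{T\subseteq B,\ |T|\le d-1}\big(c_{T+a}-c_{T+b}\big).
\]
This is a function of degree at most $d-1$ on $S(n-2,k-1)$. Differences, and the partition of the coordinates that they define below, were used by Vorob'ev, Mogilnykh and Valyuzhenich \cite{VMV} to study supports of eigenfunctions of Johnson graphs.

Taking $d+1$ differences in disjoint pairs gives the zero function. That is, if $A\in S(n,k)$, if $a_1,\dots,a_{d+1}$ are distinct elements of $A$, and if $b_1,\dots,b_{d+1}$ are distinct elements outside $A$, then
\begin{equation}\label{eq:cube}
\sum_{I\subseteq[d+1]}(-1)^{|I|}\,f\Big(\big(A\setminus\{a_i:i\in I\}\big)\cup\{b_i:i\in I\}\Big)=0 .
\end{equation}

\begin{lemma}\label{lem:meet}
Let $f:S(n,k)\to G$ be non-zero and of degree at most $d$. Let $C\subseteq[n]$ with $|C|\ge d+1$.
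\begin{enumerate}
\item If $k\ge d+1$, then some set in $\supp f$ contains an element of $C$.
\item If $n-k\ge d+1$, then some set in $\supp f$ omits an element of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $k\ge d+1$ and that every set in the support avoids $C$. Apply \eqref{eq:cube} with $A$ in the support and with $b_1,\dots,b_{d+1}\in C$. Every term with $I\ne\emptyset$ vanishes, so $f(A)=0$, a contradiction. The second claim follows from the first by passing to complements.
\end{proof}

Call a coordinate \emph{active} if it belongs to some, but not all, of the sets in $\supp f$. Both restrictions of $f$ at an active coordinate are non-zero.

If $f$ is non-zero and $d<\min\{k,n-k\}$, then an active coordinate exists. Indeed, take $A\in\supp f$ and apply the first claim of the lemma to $C=[n]\setminus A$.

\subsubsection*{The lower bound away from the middle sphere}

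We prove the following statement by induction on $n$. By complementation it gives the first claim of the theorem whenever $n\ne2k$.

\begin{quote}
$(*)$ If $n\ge2k+1$ and $0\le d\le k$, then every non-zero function of degree at most $d$ on $S(n,k)$ has support of size at least $\binom{n-d}{k-d}$.
\end{quote}

Let $f$ be such a function and put $\cS=\supp f$. If $d=k$ the bound is $1$. If $f$ is constant then $|\cS|=\binom nk\ge\binom{n-d}{k-d}$. These cases include $k\le 1$, and so they start the induction. From now on $f$ is not constant and $1\le d\le k-1$.

Suppose first that $n\ge2k+2$. Restrict $f$ at an active coordinate. The induction hypothesis applies on both $S(n-1,k)$ and $S(n-1,k-1)$, and gives
\begin{equation}\label{eq:pascal}
|\cS|\ \ge\ \binom{n-d-1}{k-d}+\binom{n-d-1}{k-d-1}=\binom{n-d}{k-d}.
\end{equation}

Now let $n=2k+1$. Write $a\sim b$ if $a=b$ or if $f$ is invariant under the transposition of $a$ and $b$. This is an equivalence relation, because the permutations that preserve $f$ form a group. The function $f$ is invariant under all permutations within a class. Since it is not constant, there are at least two classes.

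For $a\ne b$, let $s(a,b)$ be the number of sets in $\cS$ that contain exactly one of $a$ and $b$. If $a\not\sim b$, then $f_{ab}$ is a non-zero function of degree at most $d-1$ on $S(2k-1,k-1)$, and the induction hypothesis applies to it. For each $B$ in its support, at least one of $B+a$ and $B+b$ lies in $\cS$. Therefore
\begin{equation}\label{eq:sep}
s(a,b)\ \ge\ |\supp f_{ab}|\ \ge\ \binom{n-d-1}{k-d}\qquad\text{whenever }a\not\sim b .
\end{equation}
We distinguish two cases.

\medskip
\noindent\emph{Case 1: some class has at most $d$ elements.} Fix $a$ in this class. Then \eqref{eq:sep} holds for at least $n-d$ values of $b$. In the sum $\sum_{b\ne a}s(a,b)$, a set in $\cS$ is counted $n-k=k+1$ times if it contains $a$, and $k$ times otherwise. Hence
\[
|\cS|\ \ge\ \frac1{k+1}\sum_{b\ne a}s(a,b)\ \ge\ \frac{n-d}{n-k}\binom{n-d-1}{k-d}=\binom{n-d}{k-d}.
\]

\medskip
\noindent\emph{Case 2: every class has at least $d+1$ elements.} Fix $a\not\sim b$, with classes $C_a$ and $C_b$. We count the sets in $\cS$ that $s(a,b)$ leaves out.

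Consider first the sets that omit both $a$ and $b$. By Lemma~\ref{lem:meet}, some set in $\cS$ omits an element of $C_a$. By symmetry, some set in $\cS$ omits $a$. So the restriction of $f$ to $x_a=0$ is a non-zero function on $S(2k,k)$, and it is invariant under permutations of $C_b$. Since $k\ge d+1$, the lemma and symmetry apply again, and show that some set in its support omits $b$.

Thus the restriction of $f$ to $x_a=x_b=0$ is a non-zero function of degree at most $d$ on $S(2k-1,k)$. Passing to complements moves it to $S(2k-1,k-1)$, where the induction hypothesis applies. So at least
\[
\binom{n-d-2}{k-d-1}
\]
sets in $\cS$ omit both $a$ and $b$.

Next we show that at least
\[
\binom{n-d-2}{k-d-2}
\]
sets in $\cS$ contain both $a$ and $b$. For $k=d+1$ this number is $0$, so let $k\ge d+2$. By Lemma~\ref{lem:meet} and symmetry in $C_a$, the restriction of $f$ to $x_a=1$ is a non-zero function on $S(2k,k-1)$. Since $k-1\ge d+1$, the lemma and symmetry in $C_b$ show that the restriction to $x_a=x_b=1$ is non-zero as well. It is a function of degree at most $d$ on $S(2k-1,k-2)$, and the induction hypothesis gives the stated count.

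Adding these two counts to \eqref{eq:sep}, and using Pascal's rule twice,
\[
|\cS|\ \ge\ \binom{n-d-1}{k-d}+\binom{n-d-2}{k-d-1}+\binom{n-d-2}{k-d-2}=\binom{n-d}{k-d}.
\]
This proves $(*)$.

\subsubsection*{The middle sphere, and sharpness}

Let $n=2k$ and $d<k$. Restricting at an active coordinate gives non-zero functions on $S(2k-1,k-1)$ and on $S(2k-1,k)$. By $(*)$, applied to the second one after complementation, each has support of size at least $\binom{n-d-1}{k-d-1}$. This completes the proof of the first claim.

For the second claim, take $c\,x_1\cdots x_d$ if $k<n/2$, take $c\,(1-x_1)\cdots(1-x_d)$ if $k>n/2$, and take \eqref{eq:two-sided} if $k=n/2$.

\subsubsection*{The case of equality}

For $U\subseteq[n]$, the \emph{star} of $U$ is the family of $k$-sets containing $U$. Let $n\ge2k+2$ and $0\le d\le k$, and let $f$ have degree at most $d$ and support $\cS$ of size $\binom{n-d}{k-d}$. We first show, by induction on $k$, that $\cS$ is the star of a $d$-set. This is clear if $d=0$ or $d=k$, so let $1\le d<k$.

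For every active coordinate $a$, both bounds added in \eqref{eq:pascal} must be equalities. The induction hypothesis therefore applies to the restriction $x_a=1$. It shows that the sets in $\cS$ containing $a$ form the star of a $(d+1)$-set $U_a$, with $a\in U_a$.

Let $Z$ be the intersection of all sets in $\cS$. The sets in the star of $U_a$ have intersection exactly $U_a$, so $Z\subseteq U_a\setminus\{a\}$. In particular $|Z|\le d$. If $|Z|=d$, then $\cS$ is the star of $Z$, by comparing sizes.

Suppose that $|Z|<d$. Every $b\in U_a\setminus Z$ is active, and the star of $U_a$ is contained in the star of $U_b$. Hence $U_b=U_a$. So the sets $U_a\setminus Z$ partition the active coordinates into blocks of size at least $2$, and each set in $\cS$ is the union of $Z$ and some blocks. There are two possibilities.

\smallskip
\noindent-- If $k=d+1$, each set in $\cS$ contains exactly one block. Then $|\cS|\le n/2<n-d=\binom{n-d}{k-d}$, a contradiction.

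\smallskip
\noindent-- If $k\ge d+2$, fix an active $a$ and any $b\notin U_a$. Some set in the star of $U_a$ contains $b$, so $b$ is active. Let $b'\ne b$ lie in the block of $b$; then $b'\notin U_a$. The star of $U_a$ has a member that contains $b$ and omits $b'$. This member lies in $\cS$ and splits a block, again a contradiction.

\smallskip
So $\cS$ is the star of a $d$-set $Z$. It remains to show that $f$ is constant on it when $d<k$. Let $A,A'\in\cS$ differ by exchanging $a\in A$ for $b\notin A$. Apply \eqref{eq:cube} with $\{a_1,\dots,a_d\}=Z$, with $a_{d+1}=a$ and $b_{d+1}=b$, and with any distinct $b_1,\dots,b_d$ outside $A+b$. Only two of the sets in the sum contain $Z$, and we get $f(A)=f(A')$. Any two members of the star are joined by a sequence of such exchanges. Hence $f$ is a monomial, and the theorem is proved. \qed

\subsection{Proof of Theorem~\ref{thm:perm}}

Enlarging the field does not change the support, so we may assume that the field $\F$ is infinite. Put $r=n-d$. We use induction on $r$, the case $r=1$ being trivial. Let $r\ge2$, and for $i\in[n]$ let
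\[
J_i=\{\sigma(i):\sigma\in\supp f\}.
\]
For $j\in J_i$, the restriction of $f$ to the permutations with $\sigma(i)=j$ is a non-zero function on a copy of $S_{n-1}$. It has degree at most $d$, since a $(d-1)$-coset is a disjoint union of $d$-cosets. By induction its support has size at least $(r-1)!$. So it is enough to find an $i$ with $|J_i|\ge r$.

Suppose that $|J_i|\le r-1$ for all $i$. Choose vectors $v_1,\dots,v_n\in\F^{r-1}$ of which every $r-1$ are linearly independent, for instance the columns of a Vandermonde matrix. Fix $\sigma_0\in\supp f$. For each $i$, choose a linear functional $u_i$ such that $u_i(v_{\sigma_0(i)})=1$ and $u_i(v_j)=0$ for every other $j\in J_i$. The $n\times n$ matrix $M_{ij}=u_i(v_j)$ has rank at most $r-1$. For a function $g$ on $S_n$, put
\[
\Lambda(g)=\sum_{\sigma\in S_n}\sgn(\sigma)\,g(\sigma)\prod_{i=1}^nM_{i\sigma(i)} .
\]
If $g$ is the indicator of a $d$-coset, then $\Lambda(g)$ is, up to sign, a product of $d$ entries of $M$ and an $r\times r$ minor of $M$. It therefore vanishes, and by linearity $\Lambda(f)=0$.

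On the other hand, by the choice of the $u_i$, the only permutation in $\supp f$ that contributes to $\Lambda(f)$ is $\sigma_0$. So $\Lambda(f)=\pm f(\sigma_0)\ne0$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:grass}}

Fix a $k$-dimensional subspace $X_0$. We construct a function $\varphi$, spherical around $X_0$ and with $|\varphi|\le1$, such that
\begin{equation}\label{eq:reproduce}
\sum_X\varphi(X)f(X)=\gb{n-d}{k-d}f(X_0)
\end{equation}
for every $f$ of degree at most $d$. The theorem then follows by choosing $X_0$ to maximize $|f|$. Summing over spheres around a point of maximum is the idea behind the weight distribution bound for eigenfunctions; see \cite{KMP}.

Let $\dim S=d$ and $\dim(S\cap X_0)=j$, and let $X$ be a uniformly random $k$-dimensional subspace containing $S$. Since $X\cap(X_0+S)=(X\cap X_0)+S$, we have
\[
\dim(X\cap X_0)=j+\dim\big((X/S)\cap((X_0+S)/S)\big).
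\]
Here $X/S$ is a uniformly random $(k-d)$-dimensional subspace of a space of dimension $n-d$, and $(X_0+S)/S$ is a fixed subspace of dimension $k-j$. So the probability that their intersection has dimension $e$ depends on $S$ only through $j$. Call it $P_j(e)$. Choosing a basis of $X/S$ one vector at a time gives
\[
P_j(0)=\prod_{i=0}^{k-d-1}\frac{q^{n-d}-q^{k-j+i}}{q^{n-d}-q^i}
\ \ge\ 1-\sum_{m\ge n-2k+1}q^{-m}
=1-\frac{q^{2k-n}}{q-1}\ \ge\ \frac12 ,
\]
where the last step uses the hypothesis on $n$ and $q$.

Set $\varphi_j=1$ for $j\ge d$. For $j=d-1,\dots,0$ in turn, set
\[
\varphi_j=-\frac1{P_j(0)}\sum_{e\ge1}P_j(e)\,\varphi_{j+e}.
\]
By downward induction, $|\varphi_j|\le(1-P_j(0))/P_j(0)\le1$ for $j<d$. Let $\varphi(X)=\varphi_{\dim(X\cap X_0)}$. By construction, the average of $\varphi$ over the subspaces containing $S$ is $1$ if $S\subseteq X_0$, and $0$ otherwise. This is \eqref{eq:reproduce} for the indicator of $S\subseteq X$, and the general case follows by linearity. \qed

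\subsection{Proof of Corollary~\ref{cor:prob}}

By Theorem~\ref{thm:main}, the probability is at least $\delta(n,k,d)/\binom nk$. This ratio equals
\[
\prod_{i=0}^{d-1}\frac{k-i}{n-i}\quad\text{if }n>2k,
\qquad\qquad
\prod_{i=1}^{d}\frac{k-i}{n-i}\quad\text{if }n=2k.
\]
Each factor is at least $\frac kn\big(1-\frac ik\big)$, and $\prod_{i=1}^d\big(1-\frac ik\big)\ge1-\frac{d(d+1)}{2k}$. \qed

\subsection{Proof of Corollary~\ref{cor:rank}}

Deleting a set of columns lowers the rank if and only if some non-zero vector of the row space is supported on those columns. The rows of $W_{d,k}$ are the monomials of degree $d$ on $S(n,k)$. So the first assertion follows from Theorem~\ref{thm:main}.

If $k<n/2$, each row has support of size $\delta(n,k,d)$, which gives the second assertion. In characteristic zero, for $|T|\le d$, the rows indexed by the $d$-sets containing $T$ sum to $\binom{k-|T|}{d-|T|}\prod_{i\in T}x_i$. The row space therefore contains every function of degree at most $d$, including the extremal ones. \qed

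\end{document}
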